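\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ex}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\wn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hypothesis}[2]{\begin{itemize}\item[\textrm{(#1)}] #2\end{itemize}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Repeated interactions with an interacting reservoir]{Repeated Interactions with an Arbitrary Interacting Reservoir: van Hove Limits and Asymptotic States}
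\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a markovian weak coupling limit exists for a finite quantum system which visits the sites of a translation invariant quantum lattice system in thermal equilibrium, the durations of the visits being independent random variables with a density. The sites may interact among themselves with any strength, and nothing is assumed about the decay in time of any correlation function. Decay of equal-time correlations is enough. In particular, the theorem covers every finite range spin chain, at every positive temperature, for almost all Bohr frequencies. In dimension three or more, with summable correlations, it covers all Bohr frequencies. The convergence holds in probability, with no average over the durations. When the motion is slowed down, the effective rates tend to those of Davies and, under the golden rule condition, the asymptotic state tends to the Gibbs state. Examples show that the theorem is false for a small system at rest, and that it cannot be extended to infinite times.
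\end{abstract}

\maketitle

\section{Introduction}

In a repeated interaction system (RIS), a small system $\mathscr S$ is coupled in turn to the elements of an infinite reservoir $\mathscr R$. The mathematical theory of these systems rests on three assumptions: the elements do not interact with each other, they are initially uncorrelated, and each is used only once. The reduced dynamics is then a product of completely positive maps before any limit is taken. Its van Hove limit was obtained by Attal and Joye \cite{AJ} and its long time behavior by Bruneau, Joye and Merkli \cite{BJM1}, who also allowed random durations \cite{BJM2}. Vargas \cite{Va} extended the van Hove limit to general von Neumann algebras and related the asymptotic states of the exact and effective dynamics. Without the three assumptions the evolution has memory; see \cite{CLGP} for a survey.

In this article we drop all three. We suppose instead that:
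\begin{itemize}
\item $\mathscr R$ is a translation invariant system on $\Z^d$, in a thermal state whose \emph{equal-time} correlations decay.
\item The times that $\mathscr S$ spends at each site are independent and identically distributed, with a density. This density may be as narrow as one likes.
\item The sites visited form a random walk. The usual deterministic order $0,1,2,\dots$ along a chain is a special case.
\end{itemize}
Thus $\mathscr R$ can be a Heisenberg magnet or a non-integrable spin chain. The speed of $\mathscr S$ is arbitrary, so the disturbances it creates can overtake it and act on it again.

The underlying question is whether a genuinely interacting reservoir leads to a master equation. Davies' theorem \cite{Da} and its refinements, such as \cite{Me}, concern free fields, whose correlations are given by Wick's rule. There are versions for general reservoirs, for instance \cite{FLY} and the recent \cite{Re}, but they assume decay in time of the correlation functions of all orders. For a typical interacting lattice model, even the decay of the two-point function is an open problem. The closest result we know that is valid for general lattice hamiltonians is due to Ampelogiannis and Doyon \cite{AD}: averages along almost every space-time ray converge to thermal averages. That is a law of large numbers, whereas the van Hove limit depends on fluctuations and on the back-reaction of $\mathscr S$.

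We obtain the following:
\begin{itemize}
\item The van Hove limit exists and is a quantum Markov semigroup, with no dynamical hypothesis on $\mathscr R$ (Theorem \ref{main} and Proposition \ref{static}). Its generator is an explicit linear function of the dynamic structure factor of $\mathscr R$.
\item For slow motion one recovers the rates that Davies' formula assigns to a system at rest, and $\mathscr S$ acquires the temperature of $\mathscr R$ (Theorem \ref{slow} and Proposition \ref{spin}).
\end{itemize}
To our knowledge this is the first weak coupling limit that holds for all finite range spin chains. Two of its restrictions are unavoidable. If $\mathscr S$ stays at one site, Davies' prediction can fail even when the two-point function is integrable in time (Proposition \ref{rest}). And, unlike in \cite{Va}, the limits $t\to\infty$ and $\lambda\to0$ need not commute (Proposition \ref{heating}). We do not know whether the randomness of the durations can be removed. Our proof uses it.

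The proof is by perturbed test functions, a method that goes back to Kurtz \cite{Ku}. The correctors are resolvents of the environment seen from the walker, as in Kipnis and Varadhan \cite{KV} and Maxwell and Woodroofe \cite{MW}; iterated integrals are treated in that classical setting in \cite{DOP}. That excluding a null set of frequencies can replace a mixing rate is familiar from Peligrad and Wu \cite{PW}. In those works, as in the theory of quantum motion in Markov potentials \cite{KaS}, the environment is not affected by the system it drives. Here it is, and the correctors are controlled only in the $L^2$ norm of the \emph{unperturbed} state. We deal with this by including the energy given to $\mathscr R$ among the slow variables. At bounded energy, the KMS condition makes any perturbed state dominated by the equilibrium one. A corrector built scale by scale then requires only two-point functions.

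\section{Mathematical setup}

Let $M_R$ be a von Neumann algebra with separable predual and $\omega_R$ a faithful normal state. Let $\alpha_R^t$ be a $*$-weakly continuous group of automorphisms, and $\theta^x$ an action of $\Z^d$ commuting with it, both preserving $\omega_R$. We assume throughout that $\omega_R$ is $\beta$-KMS for $\alpha_R$, with $0\le\beta<\infty$, and that it is mixing in space:
\[
\omega_R(b\,\theta^x(c))\to\omega_R(b)\omega_R(c)\quad\text{as }|x|\to\infty,\qquad b,c\in M_R.
\]
The small system is a matrix algebra $M_S$ with dynamics $\alpha_S^t=\e^{\ii th_S}(\cdot)\e^{-\ii th_S}$. Put $M=M_S\otimes M_R$, $\alpha^t=\alpha_S^t\alpha_R^t$ and $\E_S=\mathrm{Id}\otimes\omega_R$. We represent $M$ on the GNS space $(\cH,\Omega)$ of the product of the normalized trace with $\omega_R$, and write
\[
\norm b_2=\norm{b\Omega},\qquad \alpha_R^t\theta^x(b)\Omega=\e^{\ii(tL+x\cdot K)}b\Omega .
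\]
The KMS condition says that the modular operator of $\Omega$ is $\e^{-\beta L}$. We extend $\alpha^t\theta^x$ to $B(\cH)$ as conjugation by $\e^{\ii t(h_S+L)+\ii x\cdot K}$.

The interaction at the origin is a finite sum $v=\sum_iA_i\otimes B_i$, where $A_i$ and $B_i$ are self-adjoint and $t\mapsto\alpha_R^t(B_i)$ is norm continuous. First order effects are excluded by
\hypothesis{H1}{$\omega_R(B_i)=0$ for all $i$.}
Write $A_i=\sum_\nu A_{i\nu}$ with $\alpha_S^t(A_{i\nu})=\e^{\ii\nu t}A_{i\nu}$, so that $A_{i\nu}^*=A_{i,-\nu}$. Let $\cB$ be the set of Bohr frequencies $\nu$ for which some $A_{i\nu}\ne0$. The \emph{dynamic structure factor} is the positive matrix of finite measures on $\R\times\left]-\pi,\pi\right]^d$ defined by
\[
\omega_R\bigl(B_i\,\alpha_R^t\theta^x(B_j)\bigr)=\int\e^{\ii(\eps t+k\cdot x)}\,d\mu_{ij}(\eps,k),\qquad \mu=\sum_i\mu_{ii}.
\]

The motion is described by two independent sequences of independent, identically distributed random variables. The durations $\tau_n>0$ have a density $\varpi$, mean $\bar\tau$ and finite fourth moment. The steps $y_n$ take finitely many values, which generate the group $\Z^d$; for $d=1$ one may take $y_n\equiv1$. We write $\Ex$ for the expectation and $(\tau,y)$ for a generic pair. Put
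\[
t_n=\tau_1+\dots+\tau_n,\quad x_n=y_1+\dots+y_n,\quad g=\alpha^\tau\theta^y,\quad g_n=\alpha^{t_n}\theta^{x_n}.
\]
During $\left[t_n,t_{n+1}\right[$ the perturbation is $\lambda\theta^{x_n}(v)$, with $\lambda>0$. The propagator in the interaction picture is therefore given by $U(0)=1$ and
\begin{equation}\label{U}
U(t_n+t)=g_n(w_t)U(t_n)\quad(0\le t\le\tau_{n+1}),\qquad
\dot w_t=-\ii\lambda\alpha^t(v)w_t,\quad w_0=1.
\end{equation}
For a normal initial state $\varrho$ on $M$, not necessarily a product, the state of $\mathscr S$ in the interaction picture is
\[
\rho_t(X)=\varrho\bigl(U(t)^*XU(t)\bigr),\qquad X\in M_S .
\]
It depends on $\lambda$ and on the realization of the motion.

Let $z(\eps)=\Ex\,\e^{\ii\eps\tau}$, $p(k)=\Ex\,\e^{\ii k\cdot y}$ and $m(\eps,k)=z(\eps)p(k)$.

\begin{definition}
A frequency $\nu\in\R$ is \emph{regular} if, for some $0<\kappa<1/3$,
\[
N_\eta(\nu):=\mu\bigl\{(\eps,k):|1-m(\eps+\nu,k)|\le\eta\bigr\}=O(\eta^{2-2\kappa})\quad\text{as }\eta\to0 .
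\]
\end{definition}
Our second hypothesis is
\hypothesis{H2}{Every $\nu\in\cB$ is regular.}
We then use one $\kappa$ for all $\nu\in\cB$. Since $|1+\eta-m|^2\ge\eta^2+|1-m|^2$, a dyadic decomposition gives, for $\nu\in\cB$ and $0<\eta\le1$,
\begin{equation}\label{resolvent}
\int\frac{d\mu(\eps,k)}{|1+\eta-m(\eps+\nu,k)|^2}\le C\eta^{-2\kappa},\qquad
\int\frac{d\mu(\eps,k)}{|1-m(\eps+\nu,k)|}<\infty .
\end{equation}
Hypothesis (H2) can be checked without knowing anything about $\alpha_R$.

\begin{proposition}\label{static}
Suppose that
\begin{equation}\label{decay}
|\omega_R(B_i\,\theta^x(B_i))|\le C(1+|x|)^{-\gamma}\quad\text{for all $i$ and $x$.}
\end{equation}
\begin{enumerate}
\item If $\gamma>2/3$, then Lebesgue almost every frequency is regular.
\item If $d\ge3$ and $\gamma>8/3$, then every frequency is regular.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases we may assume $\gamma<d$. The average of $\theta^x(B_i)$ over a cube of side $\ell$ has squared $L^2$ norm $O(\ell^{-\gamma})$. The average of $\e^{\ii k\cdot x}$ over that cube has modulus at least $1/2$ for $|k|\le c/\ell$. Hence
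\begin{equation}\label{smallk}
\mu\{|k|\le\delta\}\le C\delta^\gamma .
\end{equation}
Because $\tau$ has a density and the steps generate $\Z^d$, $m$ equals $1$ only at the origin, tends to $0$ as $|\eps|\to\infty$, and the quadratic form $\Ex(\eps\tau+k\cdot y)^2$ is positive definite. So $\re(1-m)\ge c\min(1,\eps^2+|k|^2)$. For small $\eta$, the real and imaginary parts of the inequality $|1-m(\eps,k)|\le\eta$ then give
\[
\eps^2+|k|^2\le C\eta,\qquad |\bar\tau\eps+k\cdot\Ex y|\le C\eta .
\]
The first bound gives $N_\eta(\nu)\le C\eta^{\gamma/2}$, which proves (2). Both together give, by Fubini's theorem, $\int N_\eta(\nu)\,d\nu\le C\eta^{1+\gamma/2}$. If $\gamma>2/3$, choose $0<\kappa<1/3$ with $2-2\kappa<1+\gamma/2$. Then $\sum_{j\ge j_0}2^{j(2-2\kappa)}N_{2^{-j}}(\nu)$ is integrable in $\nu$, hence finite almost everywhere. This proves (1).
\end{proof}

\begin{remark}
For a translation invariant finite range spin system and local $B_i$, spatial mixing and \eqref{decay} hold, with exponential decay, at all positive temperatures if $d=1$ \cite{Ar} and at high temperature in any dimension \cite{KGKRE}. Part (1) also allows correlations which are far from summable. If $0\notin\cB$, it shows that (H2) holds for the hamiltonian $ch_S$, for almost every $c\in\R$.
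\end{remark}

\section{Van Hove limit}

The motion enters the effective dynamics through one function, defined for $(\eps,k)\ne(0,0)$. With $\hat a(\eps)=\Ex\int_0^\tau\e^{\ii\eps t}dt$, it is
\begin{equation}\label{G}
G(\eps,k)=\frac1{\bar\tau}\biggl\{\Ex\int_0^\tau(\tau-t)\e^{\ii\eps t}dt+\frac{\hat a^2\,p}{1-m}\biggr\}
=\frac{\ii}{\eps}+\frac{(1-z)(1-p)}{\bar\tau\eps^2(1-zp)},
\end{equation}
the last form being valid for $\eps\ne0$. We have $\re G\ge0$, since
\[
\frac{1-zp}{(1-z)(1-p)}=\frac1{1-z}+\frac1{1-p}-1
\]
and each of the two fractions on the right has real part at least $1/2$. By \eqref{resolvent}, the hermitian matrices
\[
R_{ij}(\nu)=\int2\re G(\eps+\nu,k)\,d\mu_{ij},\qquad S_{ij}(\nu)=\int\im G(\eps+\nu,k)\,d\mu_{ij}
\]
are well defined for $\nu\in\cB$, and $R(\nu)\ge0$. With $h'=\sum_{\nu,i,j}S_{ij}(\nu)A_{i\nu}^*A_{j\nu}$, which commutes with $h_S$, we obtain the Lindblad generator
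\begin{equation}\label{L}
\cL X=-\ii[h',X]+\sum_{\nu,i,j}R_{ij}(\nu)\Bigl(A_{i\nu}^*XA_{j\nu}-\tfrac12\{A_{i\nu}^*A_{j\nu},X\}\Bigr).
\end{equation}

\begin{theorem}\label{main}
Suppose that (H1) and (H2) hold, and let $\varphi_{\mathrm{eff}}^s=\e^{s\cL}$. Then, for every normal initial state $\varrho$ and every $s_0>0$,
\[
\lim_{\lambda\to0}\ \Ex\sup_{s\in[0,s_0]}\bigl\|\rho_{s/\lambda^2}-\rho_0\circ\varphi_{\mathrm{eff}}^s\bigr\|=0 .
\]
\end{theorem}

The expectation stands outside the norm, so this is a statement about the unitary evolution along a single typical itinerary.

The rest of the section contains the proof. Every normal state is a vector state, $M\Omega$ is dense, and both terms are contractive in $\varrho$. We may therefore assume that $\varrho$ is given by a unit vector $b_0\Omega$ with $b_0\in M$. We put
\[
\psi_n=U(t_n)b_0\Omega,\qquad N=\lfloor2s_0/(\bar\tau\lambda^2)\rfloor .
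\]
Constants $C$ do not depend on $\lambda$, on the itinerary, or on the parameters $\eta$, $j$, $\ell$ and $n$ below.

\subsection{Two preliminary results}

For $W\in B(\cH)$ define
\[
\wn W=\sup\bigl\{|\langle b\Omega,Wc\Omega\rangle|:\ b,c\in M,\ \norm b,\norm c\le1\bigr\}.
\]
This norm is invariant under taking adjoints and under $\alpha^t\theta^x$. It satisfies
\begin{equation}\label{module}
\wn{bWc}\le\norm b\,\wn W\,\norm c\quad(b,c\in M),\qquad |\langle\psi_n,W\psi_n\rangle|\le\norm{b_0}^2\wn W .
\end{equation}
Let $M(E)$ be the real space of self-adjoint $u\in M$ such that $u\Omega$ lies in the spectral subspace of $L$ for $[-E,E]$. As $\Omega$ is separating, such a $u$ has $\alpha_R$-spectrum in $[-E,E]$. It therefore shifts the spectral subspaces of $L$ by at most $E$ \cite[Section 3.2.3]{BR}.

\begin{lemma}\label{cutoff}
Fix $E>0$, $f\in C_c^\infty(\R)$ and $X\in M_S$, and let $O=Xf(L)$.
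\begin{enumerate}
\item For each $b\in M$ there is a $b'$ in the commutant $M'$ with $f(L)b\Omega=b'\Omega$ and $\norm{b'}\le C\norm b$. Hence $\norm{uf(L)b\Omega}\le C\norm u_2\norm b$ for all $u\in M$.
\item For $u,u'\in M(E)$,
\[
\wn{[u,O]}\le C\norm u_2,\qquad \wn{[u',[u,O]]}\le C\norm{u'}_2\norm u_2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is standard modular theory. Write $\e^{\beta q/2}f(q)=\int h(t)\e^{\ii tq}dt$ with $h\in L^1$, and put $c=\int h(t)\alpha_R^t(b)\,dt$. If $\mathcal J$ is the modular conjugation, then $b'=\mathcal Jc^*\mathcal J$ satisfies $b'\Omega=\e^{-\beta L/2}c\Omega=f(L)b\Omega$ and $\norm{b'}\le\norm h_1\norm b$.

Since $X$ commutes with $L$, (1) gives $\norm{uOc\Omega}\le C\norm u_2\norm c$, and likewise for $O^*$. This proves the first bound in (2). Now take a real $\chi\in C_c^\infty$ equal to $1$ on $\operatorname{supp}f+[-2E,2E]$. Then
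\begin{align*}
\langle b\Omega,u'uOc\Omega\rangle&=\langle u'\chi(L)b\Omega,\,uOc\Omega\rangle,\\
\langle b\Omega,u'Ouc\Omega\rangle&=\langle u'\chi(L)b\Omega,\,Ou\chi(L)c\Omega\rangle .
\end{align*}
By (1), both are at most $C\norm{u'}_2\norm u_2\norm b\norm c$. The other two terms of the double commutator are adjoints of terms of these forms.
\end{proof}

For self-adjoint $b\in M$, let $|b|=\inf\{\norm{b-u'}+\norm{u'}_2:u'\in M(E)\}$. This seminorm is invariant under $\alpha^t\theta^x$. By the lemma and \eqref{module},
\begin{equation}\label{comm}
\wn{[b,O]}\le C|b|,\qquad \wn{[b,[u,O]]}\le C|b|\,\norm u_2\quad\text{for }u\in M(E).
\end{equation}

The second result says that, at most times, the reservoir near $\mathscr S$ looks unperturbed.

\begin{lemma}\label{average}
If $b\in M$, $\E_Sb=0$ and $f\in C_c^\infty(\R)$, then
\[
\lim_{\lambda\to0}\lambda^2\sum_{n\le N}\Ex\,\bigl|\langle\psi_n,g_n(b)f(L)\psi_n\rangle\bigr|^2=0 .
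\]
\end{lemma}
\begin{proof}
Split the sum into blocks of fixed length $\ell$. By \eqref{U},
\begin{equation}\label{freeze}
\norm{\psi_{n+j}-\psi_n}\le\lambda\norm v(t_{n+j}-t_n).
\end{equation}
So in the block starting at $n$ we may replace each $\psi_{n+j}$ by $\psi_n$, with a total error that vanishes as $\lambda\to0$. Write $f(L)\psi_n=b'\Omega$ as in Lemma \ref{cutoff}, and $e_j=g_{n+j}(b)\Omega$. Bounding the norm of a Gram matrix by its Hilbert--Schmidt norm, the block contributes
\[
\sum_{j<\ell}|\langle b'^*\psi_n,e_j\rangle|^2\le C\Bigl(\sum_{i,j<\ell}|\langle e_i,e_j\rangle|^2\Bigr)^{1/2}.
\]
Let $\mu_b$ be the positive measure with Fourier transform $\langle b\Omega,\alpha^t\theta^x(b)\Omega\rangle$. Then
\[
\Ex\,|\langle e_i,e_j\rangle|^2=\iint m(\eps-\eps',k-k')^{|i-j|}\,d\mu_b(\eps,k)\,d\mu_b(\eps',k').
\]
Since $m=1$ only at the origin, the mean of this quantity over $i,j<\ell$ tends, as $\ell\to\infty$, to the $\mu_b\otimes\mu_b$ measure of the diagonal. That measure is zero, because spatial mixing and $\E_Sb=0$ imply that $\mu_b$ has no atoms. So each block contributes $o(\ell)$ in expectation. Let $\lambda\to0$ and then $\ell\to\infty$.
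\end{proof}

\subsection{The corrector}

Put
\[
P=\Ex\,g,\qquad \nabla=g-1,\qquad a_\tau=\int_0^\tau\alpha^t(v)\,dt,\qquad a=\Ex\,a_\tau .
\]
We need approximate solutions of $(1-P)u=a$.

\begin{lemma}\label{corrector}
There are $E>0$, a self-adjoint $u^\circ\in M$, and elements $\tilde u(\eta)\in M(E)$ for $0<\eta\le1$, such that $u(\eta)=u^\circ+\tilde u(\eta)$ satisfies
\[
a-(1-P)u(\eta)=\eta\,\tilde u(\eta),\qquad \norm{\tilde u(\eta)}_2\le C\eta^{-\kappa}.
\]
Moreover $u(\eta)=\int\alpha^t\theta^x(v)\,d\Lambda_\eta(t,x)$ for a finite real measure $\Lambda_\eta$. Away from the origin, its Fourier transform is bounded by $C/|1-m|$ and tends to $\hat a/(1-m)$ as $\eta\to0$.
\end{lemma}
\begin{proof}
Choose a real $\zeta\in L^1(\R)$ with compactly supported Fourier transform such that $\norm{\varpi-\varpi*\zeta}_1\le1/2$. Let $P_1=P\int\zeta(t)\alpha^t\,dt$ and $P_2=P-P_1$. Then $\norm{P_2}\le1/2$ on $M$, and we define
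\[
u^\circ=(1-P_2)^{-1}a,\qquad \tilde u(\eta)=(1+\eta-P)^{-1}P_1u^\circ .
\]
We have $a-(1-P)u^\circ=P_1u^\circ$, and the stated identity follows.

All these operators are integrals of $\alpha^t\theta^x$ against finite real measures. Let $m_1$ and $m_2$ be the Fourier transforms belonging to $P_1$ and $P_2$, so that $m_1+m_2=m$ and $|m_2|\le1/2$. Those belonging to $v\mapsto\tilde u(\eta)$ and $v\mapsto u(\eta)$ are
\[
\frac{\hat a\,m_1}{(1-m_2)(1+\eta-m)}\qquad\text{and}\qquad
\hat\Lambda_\eta=\frac{\hat a\,(1+\eta-m_2)}{(1-m_2)(1+\eta-m)} .
\]
The claims on $\hat\Lambda_\eta$ follow. The vector $\tilde u(\eta)\Omega$ is the sum, over $i$ and $\nu$, of the first function evaluated at $(L+\nu,K)$ and applied to $A_{i\nu}B_i\Omega$. Since $m_1$ has compact support, $\tilde u(\eta)\in M(E)$ for a fixed $E$. The $L^2$ bound is \eqref{resolvent}.
\end{proof}

Fix $\eta\in\left]0,1\right]$ and let $\lambda^{3/2}<\eta$. Put $\eta_j=2^{-j}\eta$, and let $J$ be the first index with $\eta_J\le\lambda^{3/2}$. Define
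\[
u_j=u(\eta_j),\qquad \Delta_j=u_j-u_{j-1},\qquad r_j=\eta_j\tilde u(\eta_j),\qquad \xi_j=a_\tau+\nabla u_j .
\]
Then $\Delta_j$ and $r_j$ belong to $M(E)$, and
\[
\Ex\,\xi_j=r_j,\qquad \Ex\,\nabla\Delta_j=r_j-r_{j-1}.
\]
We claim that
\begin{equation}\label{sizes}
|u_j|+\norm{\Delta_j}_2\le C\eta_j^{-\kappa},\quad
\norm{r_j}_2\le C\eta_j^{1-\kappa},\quad
\Ex\norm{\nabla\Delta_j}_2^2\le C\eta_j^{1-2\kappa},\quad
\Ex|\xi_j|^2\le C .
\end{equation}
The first two bounds are in Lemma \ref{corrector}. Since $g$ is an $L^2$ isometry,
\[
\Ex\norm{\nabla\Delta_j}_2^2=2\re\langle\Delta_j\Omega,(r_{j-1}-r_j)\Omega\rangle,
\]
which gives the third. Its square root is summable over dyadic scales. Summing from $\eta_j$ up to a scale in $\left]1/2,1\right]$ gives $\Ex\norm{\nabla\tilde u(\eta_j)}_2^2\le C$, and hence the fourth.

Now fix $f\in C_c^\infty(\R)$ and $X\in M_S$ with $\alpha_S^t(X)=\e^{\ii\nu_0t}X$, and let $O=Xf(L)$. The corrected observable is
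\begin{equation}\label{W}
W=O+\ii\lambda[u_J,O]-\lambda^2\sum_{j=1}^J[u_{j-1},[\Delta_j,O]] .
\end{equation}
By \eqref{comm} and \eqref{sizes},
\begin{equation}\label{Wsize}
\wn{[u_J,O]}\le C\lambda^{-3\kappa/2},\qquad \sum_{j=1}^J\wn{[u_{j-1},[\Delta_j,O]]}\le C\lambda^{-3\kappa}.
\end{equation}
In particular $\wn{W-O}\le C\lambda^{1/2}$. The operator $\e^{-\ii\nu_0\tau}g(W)$ is given by \eqref{W} with each $u_j$ replaced by $gu_j$. The change of $W$ during one interaction is
\[
D=w_\tau^*\,\e^{-\ii\nu_0\tau}g(W)\,w_\tau-W .
\]
The next lemma shows that its mean is close to $\lambda^2Z_\eta$, where
\[
Z_\eta=-\Ex\int_{0<t<t'<\tau}[\alpha^t(v),[\alpha^{t'}(v),O]]\,dt\,dt'-\Ex\,[a_\tau,[gu(\eta),O]]
\]
does not depend on $\lambda$.

\begin{lemma}\label{step}
With $\delta=\eta^{1/2-\kappa}+\lambda^{(1-3\kappa)/2}$,
\[
\wn{\Ex D-\lambda^2Z_\eta}\le C\lambda^2\delta,\qquad \Ex\,\wn{D-\ii\lambda[\xi_0,O]}^2\le C\lambda^2\delta^2 .
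\]
\end{lemma}
\begin{proof}
Apply the Dyson expansion of Appendix \ref{dyson} to the three terms of $\e^{-\ii\nu_0\tau}g(W)$, up to orders two, one and zero respectively. By \eqref{Wsize}, the remainders have $\wn\cdot$-norm at most $C(1+\tau)^3\lambda^{3-3\kappa}$. Up to an error $C\lambda^{3-3\kappa}$ in that norm, we get
\[
\Ex D=\ii\lambda[r_J,O]+\lambda^2Z_\eta-\lambda^2\sum_{j=1}^J\Ex\,\Xi_j,
\]
where
\begin{align*}
\Xi_j&=[a_\tau+gu_{j-1},[g\Delta_j,O]]-[u_{j-1},[\Delta_j,O]]\\
&=[\xi_{j-1},[\Delta_j,O]]+[\xi_{j-1},[\nabla\Delta_j,O]]+[u_{j-1},[\nabla\Delta_j,O]] .
\end{align*}
Taking expectations,
\[
\Ex\,\Xi_j=[r_{j-1},[\Delta_j,O]]+\Ex\,[\xi_{j-1},[\nabla\Delta_j,O]]+[u_{j-1},[r_j-r_{j-1},O]] .
\]
In each term the inner operator is in $M(E)$. By \eqref{comm}, \eqref{sizes} and the Cauchy--Schwarz inequality, the three terms have $\wn\cdot$-norms at most $C\eta_j^{1-2\kappa}$, $C\eta_j^{1/2-\kappa}$ and $C\eta_j^{1-2\kappa}$. The sum over $j$ is at most $C\eta^{1/2-\kappa}$. Finally,
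\[
\lambda\wn{[r_J,O]}\le C\lambda^{1+3(1-\kappa)/2}=C\lambda^2\lambda^{(1-3\kappa)/2}.
\]
This proves the first inequality.

For the second, expand the first two terms to one order less and bound the third directly by \eqref{Wsize}. This gives
\[
\wn{D-\ii\lambda[\xi_J,O]}\le C(1+\tau)^2\lambda^{2-3\kappa}.
\]
Moreover $\xi_J-\xi_0=\sum_{j=1}^J\nabla\Delta_j$ lies in $M(E)$ and $\Ex\norm{\xi_J-\xi_0}_2^2\le C\eta^{1-2\kappa}$. Now use \eqref{comm} and $\Ex\tau^4<\infty$.
\end{proof}

\subsection{The limit $\lambda\to0$}

For a bounded continuous $F:\R\to M_S$, put $\varrho_n(F)=\langle\psi_n,F(L)\psi_n\rangle$. The argument $q$ of $F$ stands for the energy given to the reservoir. The generator \eqref{L} extends to such functions by
\begin{equation}\label{Ltilde}
\begin{split}
(\tilde\cL F)(q)=\sum_{\nu,i,j}\int\Bigl\{&(G+\bar G)\,A_{i\nu}^*F(q+\eps)A_{j\nu}\\
&-G\,A_{i\nu}^*A_{j\nu}F(q)-\bar G\,F(q)A_{i\nu}^*A_{j\nu}\Bigr\}\,d\mu_{ij}(\eps,k),
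\end{split}
\end{equation}
where $G=G(\eps+\nu,k)$. By \eqref{resolvent}, $\tilde\cL$ is bounded, preserves $C_0(\R;M_S)$, and is continuous for bounded pointwise convergence. On constant functions it equals $\cL$.

We keep $O=F(L)$ with $F=fX$ as above, and write
\[
\langle Z\rangle_n=\e^{-\ii\nu_0t_n}\langle\psi_n,g_n(Z)\psi_n\rangle .
\]
Thus $\langle O\rangle_n=\varrho_n(F)$ and $|\langle Z\rangle_n|\le C\wn Z$.

\begin{lemma}\label{drift}
There are functions $H_\eta\in C_0(\R;M_S)$, converging uniformly to $\bar\tau\tilde\cL F$ as $\eta\to0$, such that for each fixed $\eta$
\[
\lim_{\lambda\to0}\Ex\max_{n\le N}\Bigl|\lambda^2\sum_{l<n}\bigl(\langle Z_\eta\rangle_l-\varrho_l(H_\eta)\bigr)\Bigr|=0 .
\]
\end{lemma}
\begin{proof}
$Z_\eta$ is a norm convergent integral of operators $bOc$, where $b,c\in M$ have norm continuous $\alpha_R$-orbits. Writing $f(q)=\int\check f(t)\e^{\ii tq}dt$, we have $bOc=\int bX\alpha_R^t(c)\,\e^{\ii tL}\check f(t)\,dt$. Hence
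\[
Z_\eta=\int Z(t)\,\e^{\ii tL}\check f(t)\,dt
\]
with $Z(t)\in M$ bounded and norm continuous. Define $H\in C_0(\R;M_S)$ by $H(q)=\int\E_S(Z(t))\,\e^{\ii tq}\check f(t)\,dt$.

We first replace $Z_\eta$ by $H(L)$. Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$, and put $\chi_Q(q)=\chi(q/Q)$. For large $Q$,
\[
\norm{f(L)c(1-\chi_Q(L))}\le\norm f_\infty\int|\check\chi(t)|\,\norm{\alpha_R^{t/Q}(c)-c}\,dt,
\]
which tends to $0$ as $Q\to\infty$. So $Z_\eta-H(L)$ is the norm limit of
\[
\int\bigl(Z(t)-\E_SZ(t)\bigr)\,\e^{\ii tL}\chi_Q(L)\,\check f(t)\,dt .
\]
Lemma \ref{average} applies to the integrand for each $t$ and $Q$. By the Cauchy--Schwarz inequality and dominated convergence, $\lambda^2\sum_{l\le N}\Ex|\langle Z_\eta-H(L)\rangle_l|\to0$.

Next, decompose $H=\sum_\nu H^\nu$ along the eigenspaces of $\alpha_S$, and put $H_\eta=H^{\nu_0}$. We have
\[
\langle H(L)\rangle_l=\sum_\nu\e^{\ii(\nu-\nu_0)t_l}\varrho_l(H^\nu).
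\]
If $\nu\ne\nu_0$, then $|z(\nu-\nu_0)|<1$, so $\Ex|\sum_{j<\ell}\e^{\ii(\nu-\nu_0)t_j}|^2=O(\ell)$. Freezing $\psi_l$ on blocks of length $\ell$ by \eqref{freeze}, these terms contribute $O(\ell^{-1/2})$ in the limit $\lambda\to0$. As $\ell$ is arbitrary, this proves the stated limit.

It remains to compute $H_\eta$. Apply the same two operations to a single term
\[
-[\alpha^{t'}(v),[\alpha^{t'+t}\theta^x(v),O]] .
\]
By invariance of $\omega_R$ and the selection of the frequency $\nu_0$, the result does not depend on $t'$. For $t'=0$, the product $vO\,\alpha^t\theta^x(v)$ gives
\[
\sum_{\nu,i,j}\int\e^{\ii((\eps+\nu)t+k\cdot x)}A_{i\nu}^*F(q+\eps)A_{j\nu}\,d\mu_{ij}.
\]
The product $\alpha^t\theta^x(v)\,Ov$ gives the same with the conjugate phase. The two products with $O$ at an end give the last two terms of \eqref{Ltilde}, with these same phases. So the result is \eqref{Ltilde} with the function $G(\eps,k)$ replaced by $\e^{\ii(\eps t+k\cdot x)}$. Integrating, $H_\eta$ is \eqref{Ltilde} with $G$ replaced by
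\[
\Ex\int_0^\tau(\tau-t)\e^{\ii\eps t}dt+\hat a(\eps)p(k)\hat\Lambda_\eta(\eps,k).
\]
By Lemma \ref{corrector} this tends to $\bar\tau G$ and is bounded by $C/|1-m|$. Dominated convergence and \eqref{resolvent} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D_n$ be $D$ evaluated at $(\tau_n,y_n)$. By \eqref{U}, $\langle W\rangle_{n+1}-\langle W\rangle_n=\langle D_{n+1}\rangle_n$. Therefore
\[
\langle W\rangle_n=\langle W\rangle_0+\sum_{l<n}\langle\Ex D\rangle_l+Y_n,
\]
where $Y_n=\sum_{l<n}\langle D_{l+1}-\Ex D\rangle_l$ is a martingale. By Doob's inequality and Lemma \ref{step},
\[
\Ex\max_{n\le N}|Y_n|^2\le C\delta^2+C\lambda^2\sum_{l<N}\Ex\,|\langle[\xi_0,O]\rangle_l|^2 .
\]
In the $l$-th term, $\xi_0$ is evaluated at $(\tau_{l+1},y_{l+1})$, which is independent of $\psi_l$ and $g_l$. We may therefore fix the value of this pair, sum over $l$, and average afterwards. For a fixed pair, $\xi_0$ does not depend on $\lambda$, and $\E_S\xi_0=0$ by (H1). Lemma \ref{average}, applied to $\xi_0X$ and $\xi_0X^*$, and dominated convergence show that the last term tends to $0$.

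Combine this with $\wn{W-O}\to0$ and Lemmas \ref{step} and \ref{drift}. Letting $\lambda\to0$ and then $\eta\to0$, we obtain
\begin{equation}\label{forward}
\lim_{\lambda\to0}\Ex\max_{n\le N}\Bigl|\varrho_n(F)-\varrho_0(F)-\lambda^2\bar\tau\sum_{l<n}\varrho_l(\tilde\cL F)\Bigr|=0 .
\end{equation}
The functions $fX$ span a dense subspace of $C_0(\R;M_S)$, the $\varrho_n$ are states, and $\tilde\cL$ is bounded. So \eqref{forward} holds for all $F\in C_0(\R;M_S)$.

Apply \eqref{forward} successively to $F,\tilde\cL F,\dots,\tilde\cL^{\ell-1}F$. Up to an error which vanishes in the sense of \eqref{forward} and a remainder at most $C^\ell\norm F/\ell!$, we find that $\varrho_n(F)$ equals $\sum_{j<\ell}\binom nj(\lambda^2\bar\tau)^j\varrho_0(\tilde\cL^jF)$. Hence
\[
\lim_{\lambda\to0}\Ex\max_{n\le N}\bigl|\varrho_n(F)-\varrho_0(\e^{n\lambda^2\bar\tau\tilde\cL}F)\bigr|=0 .
\]

We now remove the energy cutoff. Take $F=\chi_QX$ with $X\in M_S$ arbitrary. As $Q\to\infty$, $\varrho_0(\e^{s\tilde\cL}F)$ tends to $\rho_0(\e^{s\cL}X)$ uniformly for bounded $s$, as one sees term by term in the exponential series. Taking $X=1$ and using $\cL1=0$ gives
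\[
\lim_{Q\to\infty}\limsup_{\lambda\to0}\Ex\max_{n\le N}\varrho_n(1-\chi_Q)=0 .
\]
Since $|\rho_{t_n}(X)-\varrho_n(\chi_QX)|\le\norm X\varrho_n(1-\chi_Q)$, it follows that
\[
\lim_{\lambda\to0}\Ex\max_{n\le N}\norm{\rho_{t_n}-\rho_0\circ\e^{n\lambda^2\bar\tau\cL}}=0 .
\]
Finally, $\lambda^2\max_{n\le N}|t_n-n\bar\tau|$ and $\lambda\max_{n\le N}\tau_n$ tend to $0$ in probability. In particular $t_N>s_0/\lambda^2$ with probability tending to $1$. As $\norm{\rho_t-\rho_{t_n}}\le2\lambda\norm v\tau_{n+1}$ on $[t_n,t_{n+1}]$, the theorem follows.
\end{proof}

\section{Asymptotic state}

Suppose that $\varphi_{\mathrm{eff}}^s(X)\to\rho_\infty(X)1$ as $s\to\infty$, that is, the effective dynamics has a unique asymptotic state. Since $\cL$ commutes with $\alpha_S$, this state is $\alpha_S$-invariant, and the choice of picture does not matter. By a diagonal argument, Theorem \ref{main} remains true with $s_0$ replaced by some $s_0(\lambda)\to\infty$. So the exact state of $\mathscr S$ is close to $\rho_\infty$ throughout a window $1\ll\lambda^2t\le s_0(\lambda)$. We identify $\rho_\infty$ for slow motion, and then show that the window may end.

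\subsection{Slow motion}

Replace every $\tau_n$ by $T\tau_n$. This replaces $G(\eps,k)$ by $TG(T\eps,k)$. Let $R^T$ and $\cL^T$ be the resulting rates and generator. Let $\mu'_{ij}(\eps)$ be the density of the absolutely continuous part of the energy marginal of $\mu_{ij}$, and put
\[
R^\infty_{ij}(\nu)=2\pi\mu'_{ij}(-\nu).
\]
If the autocorrelations happen to be integrable, this is $\int\e^{\ii\nu t}\omega_R(B_i\alpha_R^t(B_j))\,dt$, which is Davies' formula for a system at rest. The KMS condition gives, almost everywhere,
\begin{equation}\label{balance}
R^\infty_{ij}(\nu)=\e^{-\beta\nu}R^\infty_{ji}(-\nu).
\end{equation}
Let $\rho_\beta$ be the Gibbs state of $h_S$ at inverse temperature $\beta$.

\begin{theorem}\label{slow}
Assume (H1), and \eqref{decay} with $\gamma>2/3$. For every sequence $T\to\infty$ there are a subsequence and a Lebesgue null set $\mathcal N$, both independent of $h_S$ and the $A_i$, such that the following holds when $\cB\cap\mathcal N=\emptyset$.
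\begin{enumerate}
\item Theorem \ref{main} applies for each $T$ in the subsequence, and $R^T(\nu)\to R^\infty(\nu)$ for all $\nu\in\cB$.
\item Suppose that only multiples of the identity commute with all the operators $\sum_jR^\infty_{ij}(\nu)A_{j\nu}$. Then $\e^{s\cL^T}$ has a unique asymptotic state $\rho^T_\infty$ for large $T$ in the subsequence, and $\rho^T_\infty\to\rho_\beta$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $k\ne0$, $G(\cdot,k)$ is analytic in the upper half-plane, continuous up to the boundary, and equal to $\ii/\eps+O(|\eps|^{-2})$ at infinity. By Cauchy's theorem, $\phi_k=\pi^{-1}\re G(\cdot,k)$ is a probability density. By Scheff\'e's lemma, $k\mapsto\phi_k$ is continuous into $L^1(\R)$ away from $k=0$.

We show that $R^T\to R^\infty$ in Lebesgue measure. By polarization it is enough to treat a positive measure $\tilde\mu=\sum\bar c_ic_j\mu_{ij}$. By spatial mixing, it gives no mass to $\{k=0\}$. Given $\delta>0$, there are thus finitely many disjoint Borel sets $I_l$ of nonzero momenta, carrying all of $\tilde\mu$ except mass $\delta$, and points $k_l\in I_l$, such that $\norm{\phi_k-\phi_{k_l}}_1\le\delta$ on $I_l$. Uniformly in $T$, the rate is then within $C\delta$, in $L^1(d\nu)$, of
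\[
2\pi\sum_l\int T\phi_{k_l}(T(\eps+\nu))\,\tilde\mu(d\eps\times I_l).
\]
Each term is the convolution of a finite measure with an approximate identity. For the absolutely continuous part, it converges in $L^1$ to the density. For the singular part it tends to $0$ in measure, because nearly all its mass eventually lies in an open set of arbitrarily small measure. This proves the convergence in measure. Pass to a subsequence that converges almost everywhere. Let $\mathcal N$ consist of the frequencies at which this convergence fails, or \eqref{balance} fails, or regularity fails for some $T$ in the subsequence. It is null by Proposition \ref{static}, and (1) follows.

For (2), give $M_S$ the inner product $\rho_\beta(X^*Y)$, and let $\Pi$ be the projection onto $1^\perp$. Let $\mathcal D^T$ and $\mathcal D^\infty$ be the dissipative parts of \eqref{L} with rates $R^T$ and $R^\infty$. By \eqref{balance}, $\rho_\beta\circ\mathcal D^\infty=0$. Hence
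\[
-2\re\rho_\beta(X^*\mathcal D^\infty X)=\sum_{\nu,i,j}R^\infty_{ij}(\nu)\,\rho_\beta\bigl([A_{i\nu},X]^*[A_{j\nu},X]\bigr),
\]
which by hypothesis is positive definite on $1^\perp$. The hamiltonian part of $\cL^T$ is skew-adjoint and is annihilated by $\rho_\beta$, whatever its size. Since $\mathcal D^T\to\mathcal D^\infty$, we get $\re\Pi\cL^T\Pi\le-c<0$ on $1^\perp$ for large $T$. Together with $\cL^T1=0$, this shows that $0$ is a simple eigenvalue of $\cL^T$ and that all others have negative real part. So $\rho^T_\infty$ exists.

Given $X$, let $Y=(\Pi\cL^T\Pi)^{-1}\Pi X\in1^\perp$, which is bounded uniformly in $T$. Applying $\rho^T_\infty$ to $\cL^TY=\Pi X+\rho_\beta(\cL^TY)1$ gives
\[
\rho^T_\infty(X)-\rho_\beta(X)=-\rho_\beta\bigl((\mathcal D^T-\mathcal D^\infty)Y\bigr)\to0 .\qedhere
\]
\end{proof}

\subsection{Infinite times}

For a standard RIS, a unique asymptotic state of the effective dynamics approximates that of the exact dynamics \cite{Va}. This fails in our generality, because a moving system can heat its surroundings.

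Write $\sigma^1,\sigma^2,\sigma^3$ for the Pauli matrices of a spin $\mathscr S$, and $\sigma_x^1,\sigma_x^2,\sigma_x^3$ for those at site $x$. Let $d\le2$ and $\beta>0$, and let the reservoir hamiltonian be $\frac12\sum_x\sigma^3_x$. Take $h_S=\nu\sigma^3/2$ with $\nu>0$, $\nu\ne1$, and $v=\sigma^1\sigma_0^1$. Let $\tau$ be exponential, and let $y$ be uniform on the origin and its nearest neighbors.

\begin{proposition}\label{heating}
This model satisfies (H1) and (H2), and its effective dynamics has a unique asymptotic state, with $\rho_\infty(\sigma^3)<0$. Nevertheless, for every $\lambda>0$ and every initial state $\rho_0\otimes\omega_R$,
\[
\lim_{n\to\infty}\frac1n\sum_{l<n}\Ex\,\rho_{t_l}(\sigma^3)=0 .
\]
\end{proposition}
\begin{proof}
Here $\mu$ is proportional to $(\delta_1+\e^{-\beta}\delta_{-1})\otimes dk$, so $\pm\nu$ are regular. For exponential durations, \eqref{G} becomes
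\begin{equation}\label{Gexp}
G(\eps,k)=\frac1{(1-p(k))/\bar\tau-\ii\eps}.
\end{equation}
As $p$ is real, $\re G$ is strictly decreasing in $|\eps|$ for $k\ne0$. So the downward rate $R(-\nu)$ exceeds the upward rate $R(\nu)>0$, which proves the first claim.

For the second we use an entropy argument in the manner of Holley \cite{Ho}. Let $\bar\varrho_n(b)=\Ex\langle\psi_n,g_n(b)\psi_n\rangle$ be the mean state seen from $\mathscr S$. Let $\delta_0$ be the generator of $\alpha$, and $\varphi^t$ the group generated by $\delta_0+\ii\lambda[v,\cdot]$. Then
\[
\bar\varrho_{n+1}=\Ex\,\bar\varrho'_n\circ\theta^y,\qquad\text{where}\quad \bar\varrho'_n=\Ex\,\bar\varrho_n\circ\varphi^\tau .
\]
Let $\mathrm{Ent}\ge0$ be the entropy relative to $\rho_\beta\otimes\omega_R$. We use its convexity and two standard facts \cite{JP,OP}. The first is the entropy balance
\[
\mathrm{Ent}(\varrho\circ\varphi^t)=\mathrm{Ent}(\varrho)+\beta\lambda\varrho(v-\varphi^t(v)).
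\]
The second, a consequence of Donald's identity and Pinsker's inequality, is that a finite mixture $\varrho=\sum c_i\varrho_i$ satisfies $\mathrm{Ent}(\varrho)\le\sum c_i(\mathrm{Ent}(\varrho_i)-\frac12\norm{\varrho_i-\varrho}^2)$. Together they give
\[
\frac12\sum_{l<n}\Ex\norm{\bar\varrho'_l\circ\theta^y-\bar\varrho_{l+1}}^2\le\mathrm{Ent}(\bar\varrho_0)+\beta\sum_{l<n}\lambda(\bar\varrho_l-\bar\varrho'_l)(v).
\]
Energy is conserved during each interaction, so the last sum is the mean increase of the unperturbed energy. This is at most $\nu$ plus the mean number of sites visited, which is $o(n)$ since the walk is recurrent.

Let $\bar\varrho$ be a weak-$*$ limit point, on the quasi-local algebra, of the Ces\`aro means of $\bar\varrho_n$. By the last inequality it is invariant under translations and under $\Ex\varphi^\tau$. The latter is a resolvent of the generator of $\varphi$. So, with $v_x=\sigma^1\sigma_x^1$,
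\begin{equation}\label{stationary}
\bar\varrho(\delta_0b)+\ii\lambda\bar\varrho([v_x,b])=0\quad\text{for all $x$ and all local $b$.}
\end{equation}
If $b$ commutes with $\sigma^1$, a distant $x$ shows that both terms vanish. Take $b=c$ and $b=\sigma^1c$ with $c$ in the reservoir. We find that the reservoir part of $\bar\varrho$ is invariant under $\alpha_R$ and under conjugation by each $\sigma^1_x$. It is then also invariant under conjugation by each $\sigma_x^2$, so it is the trace.

For general local $b$, \eqref{stationary} gives $\bar\varrho([v_0,b])=\bar\varrho([\sigma^1,b]\sigma_x^1)$ for all distant $x$. Averaging over $\ell$ such sites, the Cauchy--Schwarz inequality shows that this is $O(\ell^{-1/2})$, hence zero. The choice $b=v_0\sigma^3$ gives $\bar\varrho(\sigma^3)=0$.
\end{proof}

\section{A concrete example}

Let $\mathscr S$ be a spin and $\mathscr R$ a chain, with
\[
h_S=\nu\sigma^3/2\quad(\nu>0),\qquad v=\sigma^1\otimes B .
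\]
We assume that $B\ne0$ satisfies (H1), and \eqref{decay} with $\gamma>2/3$. For instance, $\mathscr R$ can be the Heisenberg chain of any spin, or the Ising chain in a tilted field, at any positive temperature, with $B$ a centered spin component at the origin. Here $\cB=\{\pm\nu\}$, and \eqref{L} gives the Bloch equations. The polarization relaxes at rate $R(\nu)+R(-\nu)$, the coherences at half that rate, and
\[
\rho_\infty(\sigma^3)=\frac{R(\nu)-R(-\nu)}{R(\nu)+R(-\nu)}
\]
whenever the denominator is not zero. When the spin diffuses, no subsequence is needed in Theorem \ref{slow}.

\begin{proposition}\label{spin}
Let $\tau$ be exponential and $y=\pm1$ with equal probabilities. For almost every $\nu$, Theorem \ref{main} applies for all $\bar\tau>0$, the rates are strictly positive, and $R(\pm\nu)\to2\pi\mu'(\mp\nu)$ as $\bar\tau\to\infty$. For almost every $\nu$ with $\mu'(\nu)>0$, and every normal initial state,
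\[
\lim_{\bar\tau\to\infty}\ \lim_{s\to\infty}\ \lim_{\lambda\to0}\ \rho_{s/\lambda^2}(\sigma^3)=-\tanh(\beta\nu/2),
\]
the innermost limit being in probability.
\end{proposition}
\begin{proof}
Near the origin, $|1-m|$ is comparable to $|\eps|+k^2$. So regularity does not depend on $\bar\tau$, and it holds almost everywhere by Proposition \ref{static}. By \eqref{Gexp},
\[
R(-\nu)=\int\frac{2c_k\,d\mu(\eps,k)}{c_k^2+(\eps-\nu)^2}>0,\qquad c_k=\frac{1-\cos k}{\bar\tau}.
\]
Fix $\delta>0$, and let $\mu_j$ be the energy marginal of $\mu$ restricted to
\[
(1+\delta)^{-j-1}<(1-\cos k)/2\le(1+\delta)^{-j},\qquad j\ge0 .
\]
Up to a factor $1+\delta$, the contribution of this set is $2\pi$ times a Poisson integral of $\mu_j$, at a height that tends to $0$ as $\bar\tau\to\infty$. By Fatou's theorem the Poisson integral converges almost everywhere to $\mu_j'(\nu)$. It is bounded by the Hardy--Littlewood maximal function of $\mu_j$. The masses of the $\mu_j$ decay geometrically, by \eqref{smallk}. The weak type inequality and the Borel--Cantelli lemma then show that these maximal functions are summable almost everywhere. Dominated convergence, followed by $\delta\to0$ along a sequence, gives the limit of the rates. The last claim follows from \eqref{balance}.
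\end{proof}

The limit $\bar\tau\to\infty$ cannot be taken first. Consider the model of Emch and Radin \cite{Em,Ra}, with hamiltonian $\sum_x\sum_{j\ge1}2^{-j}\sigma_x^3\sigma_{x+j}^3$, at $\beta=0$ and with $B=\sigma_0^1$. It satisfies \eqref{decay} for every $\gamma$, so Proposition \ref{spin} applies to it.

\begin{proposition}\label{rest}
In this model $\omega_R(B\alpha_R^t(B))=(\sin2t/2t)^2$, and Davies' rates are strictly positive for $0<\nu<4$. But if $\mathscr S$ stays at the origin, then
\[
\lim_{\lambda\to0}\ \sup_{t\ge0}|\rho_t(\sigma^3)-\rho_0(\sigma^3)|=0 .
\]
\end{proposition}
\begin{proof}
Under the trace, the local field $h=\sum_{j\ge1}2^{-j}(\sigma_j^3+\sigma_{-j}^3)$ is a sum of two independent variables, uniform on $[-1,1]$. The autocorrelation is $\omega_R(\cos2th)$, which gives the first claims. If $\mathscr S$ is at rest, $h$ is conserved, and $\mathscr S$ and the spin at the origin evolve with the hamiltonian $\nu\sigma^3/2+h\sigma_0^3+\lambda\sigma^1\sigma_0^1$. This splits into two blocks of size two, with detunings $\nu\pm2h$ and off-diagonal entry $\lambda$. For given $h$, the operator $\sigma^3$ thus changes by at most $C\min(1,\lambda/|\nu-2|h||)$ in norm, uniformly in time. The law of $h$ has no atoms in any normal state, so dominated convergence applies.
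\end{proof}

\appendix
\section{The Dyson series in the weak norm}\label{dyson}

Let $W\in B(\cH)$ and $v_t=\alpha^t(v)$. By \eqref{U}, $\frac d{dt}w_t^*Ww_t=\ii\lambda w_t^*[v_t,W]w_t$. Integrating $n$ times,
\[
w_\tau^*Ww_\tau=\sum_{l<n}(\ii\lambda)^l\int_{0<s_1<\dots<s_l<\tau}[v_{s_1},[\dots[v_{s_l},W]\dots]]\,ds+\mathrm{Rem}_n .
\]
Here $\mathrm{Rem}_n$ is the term with $l=n$, with its integrand conjugated by $w_{s_1}$. Since $v_t$ and $w_t$ belong to $M$, \eqref{module} gives
\[
\wn{\mathrm{Rem}_n}\le\frac{(2\lambda\tau\norm v)^n}{n!}\,\wn W .
\]
The operator norm of $W$ does not appear. This is what allows the large correctors in Lemma \ref{step}.

\end{document}
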